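# Carnot's Bound for Active Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which active baths impose a second law on every engine they drive? The effective-temperature mapping of Holubec *et al.* bounds the efficiency of engines with a single control parameter, using a temperature that depends on the engine. We settle the case of many control parameters, with or without inertia and at any driving speed, for baths with memoryless friction and additive noise of general covariance. For a given periodic bath protocol, the supremum of the efficiency over all harmonic engines takes one of two values. If the noise obeys a dynamical form of Wien's displacement law and its spectrum has no population inversion, it is the Carnot value, formed with a temperature that belongs to the bath alone. In every other case it equals one and is attained at nonzero power. Once anharmonic traps are admitted, only thermal white noise keeps the efficiency below one. For active Brownian particles, Carnot's bound holds precisely when the swim speed and the rotational diffusivity are both proportional to the solvent temperature. It then covers engines that have no equilibrium equivalent.

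## I. Introduction

Carnot's theorem is a statement about reservoirs. Once their temperatures are given, it limits all machines that can be placed between them, and this universality is what defines absolute temperature. Stochastic thermodynamics has extended the theorem to single colloids [1,2]. Experiments with bacterial baths [3] then raised the question of how much of it survives when the reservoir is itself out of equilibrium.

Following the analysis of active Stirling cycles by Zakine *et al.* [4], Holubec, Steffenoni, Falasco, and Kroy [5] gave a general answer for Hamiltonians proportional to one control parameter. They mapped the active engine onto a passive one at a time-dependent temperature $T_{\rm eff}(t)$, computed explicitly for an overdamped harmonic trap, and deduced $\eta\le1-\min T_{\rm eff}/\max T_{\rm eff}$. This temperature depends on the trap protocol as well as on the bath. Engines with several control parameters or with inertia were left open.

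Later work found that the mapping generally fails for inertial particles [6] and that effective Carnot efficiencies can be exceeded [7]. Particular cycles of anharmonic potentials extract work from a single steady bath [8,9]. Second laws have been recovered by adding an information-theoretic term [10], or by using a state-dependent temperature and a generalized work [11]. These corrections again depend on the engine. To our knowledge, it is not known which active baths need no correction.

Two lines of work outside active matter come close to this question. For equilibrium oscillators, the existence of an entropy implies Wien's displacement law [12], and a similar scaling describes quasi-static integrability for noncanonical ensembles [13]. For quantum oscillator networks, Aguilar and Paz [14] showed that a single time-independent reservoir yields no work unless its populations are inverted; see also Refs. [15,16].

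Here we give a necessary and sufficient condition for baths that are modulated at finite speed. Section II states the two main results. Sections III–V derive the first, for linear engines, and Sec. VI the second, for anharmonic ones. Section VII applies them to the active Brownian engine (ABE) of Ref. [5]. Longer calculations are collected in the Appendices.

## II. Active heat engines

### A. Engines and baths

We set the mobility and Boltzmann's constant to one. The working medium has any finite number $N$ of coordinates and obeys

$$
\dot{\mathbf p}=-\dot{\mathbf x}-\nabla U(\mathbf x,t)+\boldsymbol\xi(t),\qquad \mathbf p=M(t)\dot{\mathbf x}. \tag{1}
$$

The symmetric mass matrix $M$ is positive definite on a fixed subset of the coordinates and zero on the others. The energy is $\mathcal H=\frac12\mathbf p\cdot M^{-1}\mathbf p+U$, with the inverse taken on that subset. Overdamped engines have $M=0$.

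A *linear engine* has $U=\frac12\mathbf x\cdot K(t)\mathbf x$, with $K$ symmetric and positive definite. The matrices $M$ and $K$ are periodic and continuously differentiable. We require the noise-free motion to decay exponentially, which is automatic for $M=0$.

The noise is the sum of a Gaussian white thermal force and an independent zero-mean active force $\boldsymbol\xi^{\rm a}$, which need not be Gaussian or Markovian:

$$
\langle\xi_i(t)\xi_j(t')\rangle=\delta_{ij}\,[\,2T(t)\delta(t-t')+c(t,t')\,]. \tag{2}
$$

The bath protocol has period $t_{\rm p}$, so that $T(t+t_{\rm p})=T(t)$ and $c(t+t_{\rm p},t'+t_{\rm p})=c(t,t')$. We assume that $T$ is continuously differentiable. For $a\ge0$, we assume that $c(t,t-a)$ is continuous, decays like $(1+a)^{-1-\delta}$ or faster for some $\delta>0$, and has a bounded continuous $t$-derivative. The bath is either *thermal*, with $T(t)>0$, or *athermal*, with $T\equiv0$ and $c(t,t)>0$.

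The period $\tau$ of an engine may be any multiple of $t_{\rm p}$. All averages refer to the limit cycle.

### B. Energetics and efficiency

We use the definitions of Ref. [5]. The work and heat fluxes into the engine are

$$
\dot W=\langle\partial_t\mathcal H\rangle,\qquad \dot Q=\frac{d}{dt}\langle\mathcal H\rangle-\dot W, \tag{3}
$$

and

$$
W_{\rm out}=\oint dt\,\dot Q,\qquad Q_{\rm in}=\oint dt\,\max(\dot Q,0),\qquad \eta=\frac{W_{\rm out}}{Q_{\rm in}}. \tag{4}
$$

Thus $\eta\le1$, with equality if the engine absorbs heat at every instant. The power that sustains the activity is not counted, so $\eta=1$ does not conflict with thermodynamics. It means that the energy supplied by the bath is as good as work.

### C. Bath temperature and main results

Define a candidate temperature $\Theta$ and a clock $s$ by

$$
\Theta(t)=\begin{cases}T(t)&\text{thermal bath},\\ \sqrt{c(t,t)}&\text{athermal bath},\end{cases}\qquad s(t)=\int_0^tdt'\,\Theta(t'). \tag{5}
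$$

Let $T_0=T/\Theta$, which is $1$ or $0$. We speak of a *Wien bath* if two conditions hold. The first is that, for some function $c_0$,

$$
c(t,t')=\Theta(t)\Theta(t')\,c_0\big(s(t)-s(t')\big). \tag{W1}
$$

The second concerns the spectrum $S(\omega)=2T_0+\int da\,c_0(a)e^{i\omega a}$, which is even, bounded, and continuous:

$$
S(\omega)/\omega\ \text{ is non-increasing for }\omega>0. \tag{W2}
$$

At a frozen value of $\Theta$, condition (W1) gives the noise spectrum $\Theta S(\omega/\Theta)$, which is Wien's displacement law. Condition (W2) excludes population inversion, because $S(\omega)/2\omega$ is the action stored in a weakly damped oscillator of frequency $\omega$.

**Result 1 (linear engines).** *Fix a bath protocol.*

*(i) In a Wien bath, every linear engine obeys the Clausius inequality*

$$
\oint dt\,\frac{\dot Q(t)}{\Theta(t)}\le0 . \tag{6}
$$

*Up to a constant factor, $\Theta$ is the only positive continuous periodic function with this property. Over all linear engines, and also over the overdamped ones alone,*

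$$
\sup\eta=\eta_{\rm C}\equiv1-\frac{\min\Theta}{\max\Theta}. \tag{7}
$$

*(ii) In any other bath, some linear engine of finite period has $\dot Q(t)>0$ at all times, and hence $\eta=1$. If (W1) fails, this engine can be taken overdamped and of period $t_{\rm p}$. In a thermal bath it then needs only two uncoupled coordinates.*

**Result 2 (anharmonic engines).** *Suppose that the active forces on different particles are independent and identically distributed, with $t_{\rm p}$-periodic statistics. Unless $c\equiv0$, some overdamped engine with a strongly convex potential and a finite period has $\dot Q(t)>0$ at all times.*

For $c\equiv0$, the ordinary second law holds for all potentials [1]. Result 2 therefore singles out equilibrium.

## III. Linear theory: dynamics

### A. Change of clock

Dividing Eq. (1) by $\Theta$ and using $s$ as time gives

$$
\frac{d\mathbf p}{ds}=-\frac{d\mathbf x}{ds}-\nabla\frac{U}{\Theta}+\boldsymbol\zeta,\qquad \mathbf p=\Theta M\frac{d\mathbf x}{ds},\qquad \boldsymbol\zeta=\frac{\boldsymbol\xi}{\Theta}. \tag{8}
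$$

This is another engine of the same type, with mass $\Theta M$ and energy $\tilde{\mathcal H}=\mathcal H/\Theta$. The correspondence is one-to-one and preserves linearity and stability.

The terms containing $\dot\Theta$ cancel when Eq. (3) is applied to $\tilde{\mathcal H}$. Hence $d\tilde Q=dQ/\Theta$, and

$$
\oint dt\,\frac{\dot Q}{\Theta}=\tilde W_{\rm out}. \tag{9}
$$

The noise $\boldsymbol\zeta$ has the covariance $2T_0\delta(s-s')+\tilde c(s,s')$, with $\tilde c=c(t,t')/[\Theta(t)\Theta(t')]$. Condition (W1) says that this covariance is stationary. The Clausius inequality then becomes Kelvin's statement for a steady bath.

### B. Stiff traps as regenerators

For one overdamped coordinate with stiffness $k(t)$, the variance $\sigma=\langle x^2\rangle$ obeys [5]

$$
\dot\sigma=-2k\sigma+2T_{\rm eff},\qquad T_{\rm eff}(t)=T(t)+\int_0^\infty da\,c(t,t-a)\,e^{-\int_{t-a}^tk}, \tag{10}
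$$

and $\dot Q=k\dot\sigma/2$.

Appendix A derives the following property of stiff traps. *In any bath, and for any continuously differentiable $\tau$-periodic function $\varphi$, there is a sequence of overdamped linear engines with*

$$
\dot Q(t)\to\Theta(t)\dot\varphi(t)\quad\text{uniformly in }t. \tag{11}
$$

*In a thermal bath, each has a single coordinate.*

Like the regenerator of a Stirling engine, such a trap moves heat from one part of the cycle to another. In the limit, it does not change $\oint dt\,\dot Q/\Theta$.

## IV. Linear theory: steady baths

In this section the noise is stationary with spectrum $S$. We drop the tildes and write $t$ for $s$. The engine has period $2\pi/\Omega$, and a bar denotes a time average.

We show that *no linear engine extracts work if (W2) holds, and that some linear engine does if it fails.* The first half is the classical counterpart of the result of Ref. [14] and uses the sideband picture of Ref. [15]. We prove it here because Eq. (8) requires time-dependent masses and massless coordinates.

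### A. Scattering picture

Replace the noise by the force $\mathbf f=\mathbf e_je^{-i\omega t}$, and consider the unique bounded complex solution of Eq. (1). Let $w(\omega)$ be the sum over $j$ of $\overline{\partial_t\mathcal H}$, with $\mathcal H$ read as a Hermitian form. Since $\partial_t\mathcal H$ is quadratic, the mean power supplied to the noisy engine is

$$
P_{\rm in}=\int\frac{d\omega}{2\pi}\,S(\omega)\,w(\omega). \tag{12}
$$

The Green function and its derivative decay exponentially. One integration by parts shows that $\mathbf x$ and $\mathbf p$ are $O[(1+|\omega|)^{-1}]$, so $w=O[(1+\omega^2)^{-1}]$ and Eq. (12) converges absolutely.

Introduce the outgoing signal $\mathbf g=\mathbf f-2\dot{\mathbf x}$. The equation of motion gives

$$
\frac{d\mathcal H}{dt}-\partial_t\mathcal H=\operatorname{Re}\,\dot{\mathbf x}^\dagger(\mathbf f-\dot{\mathbf x})=\tfrac14\big(|\mathbf f|^2-|\mathbf g|^2\big).
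$$

As $\mathcal H$ is periodic,

$$
w(\omega)=\frac14\sum_{j=1}^N\Big(\overline{|\mathbf g_{\omega j}|^2}-1\Big). \tag{13}
$$

The driving couples only frequencies on a common ladder $\omega_n=\omega+n\Omega$. We take $\omega\notin\Omega\mathbb Z$ and write $\mathbf x=\sum_n\mathbf x_ne^{-i\omega_nt}$, and likewise for the other signals. For two solutions on the same ladder, the second marked by primes, the symmetry of $M$ and $K$ implies

$$
\frac{d}{dt}\big(\mathbf x^\dagger\mathbf p'-\mathbf p^\dagger\mathbf x'\big)=\mathbf x^\dagger(\mathbf f'-\dot{\mathbf x}')-(\mathbf f-\dot{\mathbf x})^\dagger\mathbf x'.
$$

The left side has zero time average, so

$$
\sum_n\big(\mathbf x_n^\dagger\mathbf f_n'-\mathbf f_n^\dagger\mathbf x_n'+2i\omega_n\mathbf x_n^\dagger\mathbf x_n'\big)=0 .
$$

Multiplying by $-2i$ and using $\mathbf g_n=\mathbf f_n+2i\omega_n\mathbf x_n$, we obtain the Manley–Rowe relation [17]

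$$
\sum_n\frac{\mathbf g_n^\dagger\mathbf g_n'}{\omega_n}=\sum_n\frac{\mathbf f_n^\dagger\mathbf f_n'}{\omega_n}. \tag{14}
$$

### B. Spectra without inversion

Appendix B shows that Eqs. (13) and (14) imply, for every $\Lambda>0$,

$$
\sum_{n:\,|\omega_n|<\Lambda}|\omega_n|\,w(\omega_n)\ge0. \tag{15}
$$

Integrating over $0<\omega<\Omega$ gives $\int_{-\Lambda}^{\Lambda}d\omega\,|\omega|w(\omega)\ge0$.

Under (W2), the function $S(\omega)/\omega$ decreases to zero. It can therefore be written as $S(\omega)/|\omega|=\int_{\Lambda>|\omega|}\rho(d\Lambda)$ with a positive measure $\rho$. Fubini's theorem turns Eq. (12) into

$$
P_{\rm in}=\int\rho(d\Lambda)\int_{-\Lambda}^{\Lambda}\frac{d\omega}{2\pi}\,|\omega|\,w(\omega)\ge0. \tag{16}
$$

### C. Inverted spectra

If (W2) fails, there are frequencies $0<\nu_1<\nu_2$ with $S(\nu_1)/\nu_1<S(\nu_2)/\nu_2$. Take two oscillators of mass $m$ and stiffnesses $m\nu_1^2$ and $m\nu_2^2$. Couple them by the energy $\epsilon x_1x_2\cos\Omega t$, with $\Omega=\nu_2-\nu_1$. Appendix C gives

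$$
\lim_{m\to\infty}\lim_{\epsilon\to0}\frac{mP_{\rm in}}{\epsilon^2}=\frac{\Omega}{16\nu_1\nu_2}\left[\frac{S(\nu_1)}{\nu_1}-\frac{S(\nu_2)}{\nu_2}\right]<0. \tag{17}
$$

For large $m$ and then small $\epsilon$, the engine is stable and extracts work. Since $S$ is continuous, we may choose $\nu_2$ so that $2\pi/\Omega$ is commensurate with the bath period.

## V. Linear theory: thermodynamics

### A. Efficiency bounds

We return to the original time. In a Wien bath, Eqs. (9) and (16) prove the Clausius inequality (6). With $Q_{\rm out}=Q_{\rm in}-W_{\rm out}$, it implies

$$
\frac{Q_{\rm in}}{\max\Theta}-\frac{Q_{\rm out}}{\min\Theta}\le0,
$$

which is $\eta\le\eta_{\rm C}$.

To approach the bound, use Eq. (11) with $\dot\varphi=\rho_+-\rho_-$. Here $\rho_\pm$ are disjoint continuous bumps of unit area, placed near a maximum and a minimum of $\Theta$. The efficiency tends to $1-\oint\Theta\rho_-/\oint\Theta\rho_+$, which approaches $\eta_{\rm C}$ as the bumps shrink.

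Suppose that another function $\Theta_1$ satisfies Eq. (6) for all linear engines. Applying Eq. (11) to $\pm\varphi$ gives $\oint dt\,\dot\varphi\,\Theta/\Theta_1=0$ for every $\varphi$. Hence $\Theta/\Theta_1$ is constant. This completes Result 1(i).

### B. Unit efficiency

Any violation of Eq. (6) can be turned into unit efficiency. Let an engine of period $\tau$ have a continuous heat flux $\dot Q_1$, with $\mathcal A=\oint dt\,\dot Q_1/\Theta>0$. Then

$$
\dot\varphi=\frac{\mathcal A}{\tau}-\frac{\dot Q_1}{\Theta}
$$

defines a periodic function $\varphi$. Operate the corresponding regenerator (11) next to the engine, without coupling them. The total heat flux obeys

$$
\dot Q(t)\to\frac{\mathcal A}{\tau}\,\Theta(t)>0\quad\text{uniformly in }t. \tag{18}
$$

A regenerator of sufficiently large but finite stiffness therefore gives $\dot Q>0$ throughout the cycle. By Eq. (9), it remains to find a rescaled engine with $\tilde W_{\rm out}>0$.

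Suppose first that (W1) fails. Let $\sigma_k(s)$ be the variance of one rescaled overdamped coordinate at constant stiffness $k$. If $\sigma_k$ were constant for every $k>0$, Eq. (10) would make

$$
\int_0^\infty da\,e^{-ka}\,\tilde c(s,s-a)
$$

independent of $s$ for every $k$. Uniqueness of the Laplace transform would then give (W1). So some $\sigma_k$ varies in time.

Modulating that stiffness to $k+\epsilon\psi(s)$, with the period of the bath, yields

$$
\tilde W_{\rm out}=-\frac\epsilon2\oint ds\,\frac{d\psi}{ds}\,\sigma_k+O(\epsilon^2).
$$

This is positive for a suitable $\psi$ and small $\epsilon$.

If (W1) holds but (W2) fails, the engine of Sec. IV C has $\tilde W_{\rm out}>0$. Its masses in the original variables are $m/\Theta(t)$. This completes Result 1(ii).

## VI. Anharmonic traps

We now derive Result 2. If (W1) fails, Sec. V B already supplies an overdamped engine. We therefore assume (W1) with $c_0\not\equiv0$ and work in rescaled time, again written $t$. By Sec. V B, it suffices to extract work from this bath. The required continuity of the heat flux follows from

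$$
\dot Q=\langle-|\nabla U|^2+T\nabla^2U+\nabla U\cdot\boldsymbol\xi^{\rm a}\rangle .
$$

### A. Gaussian noise

First replace the noise by a Gaussian one with the same covariance. Take one overdamped coordinate in the potential

$$
V=\tfrac12kx^2+\alpha u(x),\qquad u=\cos qx\ \text{ or }\ \sin qx,\qquad|\alpha|q^2<k/2 .
$$

The quasi-static work supplied along a loop in the $(k,\alpha)$ plane is the integral, over the enclosed area, of

$$
\mathcal R=\partial_k\langle u\rangle-\tfrac12\partial_\alpha\langle x^2\rangle, \tag{19}
$$

where the averages are stationary. Appendix D proves that $\mathcal R$ cannot vanish identically for all these $u$. A small, suitably oriented loop therefore yields positive quasi-static output work.

To pass to a finite period, note that $V''\ge\kappa$ on the loop for some $\kappa>0$. If two solutions differ in their forcing by $\delta f$, then

$$
|\delta x(t)|\le\int_{-\infty}^tdt'\,e^{-\kappa(t-t')}\,|\delta f(t')|. \tag{20}
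$$

Compare the driven solution with the stationary solution $x_*$ whose parameters are frozen at time $t$. In this case $|\delta f(t')|\le\text{const}\,(1+|x_*(t')|)(t-t')/\tau$, so the two differ by $O(1/\tau)$ in root mean square. The work per cycle converges to its quasi-static value. It is thus positive for a sufficiently large multiple $\tau$ of the bath period, which we now fix.

### B. Non-Gaussian noise

For the actual noise, take one coordinate from each of $N$ particles and put

$$
X=N^{-1/2}\sum_ix_i,\qquad U=V(X,t)+\tfrac12\big(|\mathbf x|^2-X^2\big).
$$

The transverse coordinates decouple and do no work. The coordinate $X$ feels the same thermal noise as before and the active force $N^{-1/2}\sum_i\zeta_i^{\rm a}$.

Regard this force as a random element of the Hilbert space $L^2((-\infty,\tau],e^{\kappa t}dt)$. Its second moment is finite and independent of $N$. By the central limit theorem in Hilbert space, it converges in law to the Gaussian force. Convergence in law together with convergence of second moments allows a coupling that converges in mean square [18].

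Equation (20) and the Cauchy–Schwarz inequality then show that $X(t)$ converges in mean square, uniformly on $[0,\tau]$. The output work tends to the positive Gaussian value, so it is positive for some finite $N$. This proves Result 2.

## VII. Worked example: the ABE model

### A. When Carnot's bound holds

An active Brownian particle in two dimensions, with speed $v(t)\ge0$ and rotational diffusivity $D_{\rm r}(t)>0$, has [5]

$$
c(t,t')=\tfrac12v(t)v(t')\exp\Big(-\Big|\int_{t'}^tD_{\rm r}\Big|\Big). \tag{21}
$$

Isotropic run-and-tumble particles have a covariance of the same form.

Setting $t=t'$ in (W1) shows that $v/\Theta$ must be constant. If $v\neq0$, the slope of the covariance at $t=t'$ shows that $D_{\rm r}/\Theta$ must be constant too. Conversely, these two conditions imply (W1). The spectrum is then a constant plus a Lorentzian centered at zero, so (W2) holds. For $T>0$ and $v\not\equiv0$, Result 1 becomes

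$$
\sup\eta=\begin{cases}1-\min T/\max T&\text{if }v(t)\propto D_{\rm r}(t)\propto T(t),\\[2pt] 1&\text{otherwise.}\end{cases} \tag{22}
$$

In the second case, one particle in a trap with independent stiffnesses $k_1(t)$ and $k_2(t)$ attains $\eta=1$. In the first case, the activity may be arbitrarily strong without changing the bound.

For $T\equiv0$, the condition is a constant persistence length $v/D_{\rm r}$. Precisely then, the familiar active temperature $v^2/2D_{\rm r}\propto\Theta$ is an absolute temperature for linear engines. This includes, at any speed, the inertial particles for which Ref. [6] found no equilibrium mapping.

### B. A second law without an equilibrium mapping

Reference [5] proposed that the energy drawn from an active bath counts as heat only if an equivalent equilibrium engine exists. For linear engines, the Clausius inequality holds more widely.

Take a steady ABE bath with $v>0$, a constant $k_2$, and a sinusoidally modulated $k_1(t)$. Suppose that a passive engine with the same trap and mobility had the same fluxes $\dot W$ and $\dot Q$.

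Equality of $\dot W$ fixes $\sigma_1(t)$. By Eqs. (10) and (21), the passive temperature must then be $T+vH/2$, where $\dot H=-(k_1+D_{\rm r})H+v$. Equality of $\dot Q$ requires the passive $\sigma_2$ to be constant, so this temperature must be constant. That would force $k_1$ to be constant, a contradiction.

No equivalent engine exists, yet Eq. (6) holds.

### C. A gentle cycle with unit efficiency

Large stiffnesses are not needed if the bath protocol may be chosen as well. Fix $T$ and $D_{\rm r}$, and control $k_1$, $k_2$, and $A=v^2/2$. The stationary variances are

$$
\sigma_i=\frac T{k_i}+\frac{A}{k_i(k_i+D_{\rm r})}.
$$

At fixed $\sigma_i$ one finds $\partial_A\ln k_i=1/R(k_i)$, where

$$
R(k)=T(k+D_{\rm r})+A\,\frac{2k+D_{\rm r}}{k+D_{\rm r}}
$$

is strictly increasing. Near any point with $k_1\ne k_2$ and $A>0$, we can therefore use $\sigma_1$, $\sigma_2$, and $r=k_2/k_1$ as coordinates. The quasi-static heat is $dQ=\frac12k_1(d\sigma_1+r\,d\sigma_2)$, a form without an integrating factor in the sense of Carathéodory [19].

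For small $\epsilon>0$, consider the loop

$$
r=\bar r+\epsilon\cos\phi,\qquad\sigma_2=\bar\sigma_2+\epsilon\sin\phi,\qquad\sigma_1=\bar\sigma_1-\bar r\epsilon\sin\phi-\tfrac14\epsilon^2\sin2\phi .
$$

Along it,

$$
dQ=\tfrac14k_1\epsilon^2\,d\phi>0. \tag{23}
$$

The substitution of Appendix A, with $1/t_{\rm p}$ as the small parameter, shows that $\sigma_i$ and $d\sigma_i/d\phi$ converge uniformly to their quasi-static values. Hence $\eta=1$ for every sufficiently long finite period.

### D. Circle swimmers

Reference [5] also states that a single control parameter cannot extract work from a steady bath at finite speed. Equation (16) proves this for harmonic traps under (W2), but it is false in general.

A swimmer that rotates at the rate $\omega_0$ has $c=\frac12v^2e^{-D_{\rm r}|t-t'|}\cos\omega_0(t-t')$. Place it in an isotropic overdamped trap of stiffness $k+\epsilon\cos\Omega t$. To order $\epsilon^2$ and for $T,D_{\rm r}\to0$, Appendix C gives the power per coordinate

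$$
P_{\rm in}=\frac{\epsilon^2\Omega^2v^2\,(k^2+\Omega^2-\omega_0^2)}{4(k^2+\omega_0^2)\,[k^2+(\omega_0+\Omega)^2]\,[k^2+(\omega_0-\Omega)^2]}. \tag{24}
$$

It is negative for $\omega_0^2>k^2+\Omega^2$. By continuity, it stays negative for small positive $T$ and $D_{\rm r}$.

## VIII. Conclusion and outlook

Whether an active bath supplies heat depends on the engines that are allowed. For one overdamped harmonic control parameter, the engine-dependent temperature of Ref. [5] suffices. For all linear engines together, a second law holds exactly for Wien baths, with a unique temperature and a sharp Carnot bound at every driving speed. For all potentials, only equilibrium remains. In the last two classes, a bath that does not enforce Carnot's bound allows complete conversion into work.

Two limitations remain. We have assumed constant memoryless friction, so viscoelastic baths need a separate treatment. Also, the necessity of (W2) was shown with inertial engines, whose masses vary in time whenever $\Theta$ does. For overdamped linear engines alone, we have proved that (W1) is necessary and that (W1) with (W2) is sufficient. This decides every bath with a non-inverted spectrum, including the ABE. Which inverted spectra overdamped linear engines can exploit is still open.

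## Appendix A: Stiff-trap limit

Put $k=\kappa(t)/\epsilon$, with $\kappa$ positive, periodic, and continuously differentiable. Define $E(t,r)=\exp[-\int_0^rdr'\,\kappa(t-\epsilon r')]$. The substitution $a=\epsilon r$ in Eq. (10) gives

$$
T_{\rm eff}(t)=T(t)+\epsilon\int_0^\infty dr\,c(t,t-\epsilon r)E,\qquad\sigma(t)=2\epsilon\int_0^\infty dr\,T_{\rm eff}(t-\epsilon r)E^2 .
$$

Both $E$ and $\partial_tE$ are bounded by a constant times $(1+r)e^{-r\min\kappa}$. As $\epsilon\to0$, they converge uniformly in $t$ to $e^{-\kappa r}$ and its $t$-derivative. Dominated convergence yields

$$
\frac\sigma\epsilon\to\frac T\kappa\quad\text{(thermal)},\qquad\frac\sigma{\epsilon^2}\to\frac{\Theta^2}{\kappa^2}\quad\text{(athermal)},
$$

uniformly and together with the first time derivatives.

In a thermal bath, choose $\kappa=Te^{-2\varphi}$. Then $k\dot\sigma/2\to T\dot\varphi$.

In an athermal bath, add a constant to make $\varphi$ positive, and choose $\kappa=\Theta/\varphi$ and $\epsilon=1/n$. Each coordinate has $k\dot\sigma/2=[\Theta\dot\varphi+o(1)]/n$, so $n$ copies give Eq. (11).

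## Appendix B: Inequality on a frequency ladder

The argument is a form of the trace minimization principle for indefinite Hermitian pencils [20].

On $\ell^2(\mathbb Z;\mathbb C^N)$, let $L$ be the compact operator that multiplies the $n$th component by $1/\omega_n$. Let $d$ be the number of pairs $(n,j)$ with $|\omega_n|<\Lambda$. Let $Y$ be the matrix whose $d$ columns are the Fourier coefficients of $|\omega_n|^{1/2}\mathbf g_{\omega_nj}$. Equation (14) states that

$$
Y^\dagger LY=J,\qquad J=\operatorname{diag}(\operatorname{sgn}\omega_n).
$$

In particular, $B=Y^\dagger Y$ is invertible, and $Z=YB^{-1/2}$ is an isometry.

Let $\mu_1\ge\dots\ge\mu_d>0$ be the singular values of $Z^\dagger LZ=B^{-1/2}JB^{-1/2}$. Compression by an isometry does not increase singular values. The $d$ largest singular values of $L$ are the numbers $1/|\omega_n|$ with $|\omega_n|<\Lambda$, each repeated $N$ times. Therefore

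$$
N\sum_{|\omega_n|<\Lambda}|\omega_n|\le\sum_{i=1}^d\frac1{\mu_i}=\|B^{1/2}JB^{1/2}\|_1\le\|B^{1/2}\|_2\,\|JB^{1/2}\|_2=\operatorname{tr}B,
$$

where the norms are the trace and Hilbert–Schmidt norms. By Parseval's identity,

$$
\operatorname{tr}B=\sum_{|\omega_n|<\Lambda}\sum_j|\omega_n|\,\overline{|\mathbf g_{\omega_nj}|^2}.
$$

With Eq. (13), this is Eq. (15).

## Appendix C: Weak modulation

For a force at $\omega_0=\omega$, Eq. (14) gives $1=\sum_n(\omega/\omega_n)|\mathbf g_n|^2$. For $n\ne0$ we have $\mathbf g_n=2i\omega_n\mathbf x_n$. Equation (13) thus becomes

$$
w(\omega)=\Omega\sum_{j,n}n\,\omega_n\,|\mathbf x_n|^2 .
$$

The oscillators of Sec. IV C have the susceptibilities $\chi_i(\omega)=[m(\nu_i^2-\omega^2)-i\omega]^{-1}$. To first order in $\epsilon$, a force on oscillator 1 produces the sidebands $-\frac\epsilon2\chi_2(\omega\pm\Omega)\chi_1(\omega)$ on oscillator 2, and vice versa.

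The response is analytic in $\epsilon$ and is $O[(1+|\omega|)^{-1}]$ uniformly for small $\epsilon$. We may therefore expand under the integral (12). The four resulting terms agree in pairs under $\omega\to-\omega$. Shifting $\omega$ by $\Omega$ in one pair gives

$$
P_{\rm in}=\frac{\epsilon^2\Omega}{2}\int\frac{d\omega}{2\pi}\,|\chi_1(\omega)\chi_2(\omega+\Omega)|^2\,\big[(\omega+\Omega)S(\omega)-\omega S(\omega+\Omega)\big]+o(\epsilon^2). \tag{C1}
$$

For $\Omega=\nu_2-\nu_1$, the two susceptibilities resonate together only at $\omega=\nu_1$. Outside a fixed neighborhood of this point, the integral is $O(m^{-2})$. Inside it, the substitution $\omega=\nu_1+y/m$ gives

$$
|\chi_1\chi_2|^2\to\frac1{\nu_1^2\nu_2^2(1+4y^2)^2},
$$

with an integrable bound uniform in $m$. Since $\int dy\,(1+4y^2)^{-2}=\pi/4$, Eq. (17) follows.

For a single overdamped coordinate with stiffness $k+\epsilon\cos\Omega t$, the same calculation gives one half of Eq. (C1), with $\chi_1=\chi_2=(k-i\omega)^{-1}$. Inserting $S=\frac\pi2v^2[\delta(\omega-\omega_0)+\delta(\omega+\omega_0)]$, with $\omega_0$ now the rotation rate, yields Eq. (24).

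## Appendix D: Anharmonic response

We show that $\partial_\alpha\mathcal R|_{\alpha=0}\ne0$ for some $u$, at any fixed $k>0$.

The stationary solution is smooth in $k$ and $\alpha$ in every mean power. Indeed, its derivatives solve linear equations with damping at least $k/2$, whose sources have moments of all orders. Write $x=x_0+\alpha x_1+\alpha^2x_2+\dots$, and let $\mathcal K F(t)=\int_0^\infty da\,e^{-ka}F(t-a)$. Then

$$
x_0=\mathcal K\zeta,\qquad x_1=-\mathcal K\,u'(x_0),\qquad x_2=-\mathcal K\,[u''(x_0)x_1].
$$

The process $x_0$ is Gaussian. Define

$$
G(t)=\langle x_0(t)x_0(0)\rangle,\qquad b(t)=\int_0^\infty da\,e^{-ka}G(t+a),\qquad y(t)=b(-t)-b(t).
$$

With a subscript $t$ denoting evaluation at $x_0(t)$, define also

$$
\Phi(t)=\langle u'_tu'_0\rangle,\qquad\Psi(t)=\langle u''_tu''_0\rangle,\qquad\Xi(t)=\langle u'''_tu'_0\rangle .
$$

All time integrals below run from $0$ to $\infty$. At $\alpha=0$,

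$$
\partial_\alpha\langle u\rangle=-\int dt\,e^{-kt}\Phi,\qquad\langle x_1^2\rangle=\frac1k\int dt\,e^{-kt}\Phi,
$$

and Gaussian integration by parts gives

$$
\langle x_0x_2\rangle=\int dt\,e^{-kt}\,[\,b(0)\Xi+b(t)\Psi\,].
$$

From $\partial_kx_0=-\mathcal Kx_0$ we get $\partial_kG(t)=-b(t)-b(-t)$. Differentiating Gaussian averages with respect to the covariance [21] yields

$$
\partial_k\Phi=-2b(0)\Xi-[b(t)+b(-t)]\Psi,\qquad\dot\Phi=\dot G\,\Psi .
$$

Insert these expressions into $\partial_\alpha\mathcal R=\partial_k\partial_\alpha\langle u\rangle-\langle x_1^2\rangle-2\langle x_0x_2\rangle$. The terms with $\Xi$ cancel, and one integration by parts gives

$$
\partial_\alpha\mathcal R=\int dt\,e^{-kt}\big[(t-k^{-1})\Phi+y\Psi\big]=\int dt\,e^{-kt}\,h(t)\Psi(t),\qquad h=y+\frac{t\dot G}{k}. \tag{D1}
$$

Suppose that Eq. (D1) vanishes for $u=\cos qx$ and $u=\sin qx$, for every $q>0$. The two functions $\Psi$ add up to $q^4e^{-q^2\Delta(t)}$, where $\Delta=G(0)-G(t)$. By uniqueness of the Laplace transform,

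$$
\int dt\,e^{-kt}\,h(t)\,F(\Delta(t))=0\quad\text{for every bounded measurable }F. \tag{D2}
$$

The spectrum of $G$ is $S(\omega)/(k^2+\omega^2)$. Hence $\Delta(t)>0$ for $t>0$, and $\Delta\to G(0)>0$ at long times. Moreover,

$$
k^2G-\ddot G=c_0\quad(t>0),\qquad\dot G(0^+)=-T_0 .
$$

If $T_0=0$, then $\ddot G(0)<0$. In both cases $\Delta$ increases strictly at small $t$. There is thus an interval $(0,t_0)$ on which $\Delta$ takes values that it takes nowhere else. Equation (D2) forces $h=0$ on this interval.

The definition of $y$ implies $y(0)=0$, a bounded $\dot y$, and $\ddot y=k^2y+2\dot G$. On $(0,t_0)$, the relation $h=0$ turns this equation into

$$
\ddot y=\Big(k^2-\frac{2k}{t}\Big)y .
$$

One solution is $te^{-kt}$. Its Wronskian with $y$ is constant and tends to zero as $t\to0$, so $y=\beta te^{-kt}$ for some $\beta$. Then $h=0$ gives $G=\beta e^{-kt}+\text{const}$, and $c_0=k^2G-\ddot G$ is constant on $(0,t_0)$.

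The increments of the active force have the variance $2[c_0(0)-c_0(t)]$. They therefore vanish over short times, and hence over all times. So $c_0$ is constant. Since it decays, $c_0\equiv0$, contrary to our assumption.
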